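\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CN}{\mathcal{CN}(0,1)}

\title{Limiting distributions of mixed character sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang and Xu asked for which lengths $x$ the sum
$$\frac1{\sqrt x}\sum_{n\le x}\chi(n)e(\sqrt2\,n)$$
is asymptotically Gaussian as $\chi$ varies modulo a large prime $r$.
We prove that for $x\ge r^{1-o(1)}$ this happens if and only if $x=o(r)$.
There are no exceptional primes, all moments converge, and $\sqrt2$ may be
replaced by any irrational satisfying a weak Diophantine condition.
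For $x\asymp r$ we show that every limit law comes from a random character
of a field $\Q(\alpha)$. We also determine exactly which intervals of length
$r^{o(1)}$ carry character sums with Gaussian moments.
\end{abstract}

\maketitle

\section{Introduction}

The letter $r$ will always denote a large prime. We write $\E_\chi$ for the
average over the characters $\chi \bmod r$, and $\E^*_\chi$ for the same
expression with the term of the principal character $\chi_0$ deleted. For a
positive integer $x$ and a real number $\theta$, put
\[
Z(\chi)=\frac1{\sqrt x}\sum_{1\le n\le x}\chi(n)e(n\theta),
\qquad L=\min(x,r/x).
\]
When $\theta=0$, Harper \cite{Harper} proved that $\E_\chi|Z|\to0$ as
$L\to\infty$. Wang and Xu \cite{WX} showed that an irrational twist removes
this extra cancellation: if $\|b\theta\|\gg\exp(-b^{1/4})$ for $b\ge1$, then a
smoothed version of $Z$ has first absolute moment of order $1$ for all large
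$x\le r$. They then asked for which ranges of $x$ and $r$ the variable $Z$, with
$\theta=\sqrt2$ say, tends to the standard complex Gaussian $\CN$
\cite[Question~1.2]{WX}.

For $x=r^{o(1)}$, the moments of $Z$ are those of the corresponding sum of a
random multiplicative function. That sum is Gaussian by work of Soundararajan
and Xu \cite{SX}, and its moments were computed by X.~Wang \cite{Wang}. For
$x\sim\beta r$, Bober, Klurman and Shala \cite{BKS} found non-Gaussian limits
along a set of primes of density one. We know of no central limit theorem for a
fixed $\theta$ in any range where the periodicity of $\chi$ matters. Our main
theorem provides one, and locates the transition exactly.

\begin{theorem}\label{thm:main}
Let $\theta$ be a real number such that, for every $\varepsilon>0$,
\begin{equation}\label{eq:dioph}
\|b\theta\|\gg_{\theta,\varepsilon}\exp(-b^\varepsilon)\qquad(b\ge1).
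\end{equation}
Let $r,x\to\infty$ with $x\le r^{o(1)}$ or $x\ge r^{1-o(1)}$. Then
\[
Z\xrightarrow{d}\CN\qquad\text{if and only if}\qquad x=o(r).
\]
In that case $\E_\chi|Z|^p\to\Gamma(1+p/2)$ for every $p>0$. In particular,
\[
\E_\chi\Big|\sum_{n\le x}\chi(n)e(n\theta)\Big|\sim\frac{\sqrt{\pi x}}2 .
\]
\end{theorem}

Condition \eqref{eq:dioph} is stronger than that of \cite{WX}, but it holds for
$\pi$, for $e$ and for all algebraic irrationals. The new range is
$x\ge r^{1-o(1)}$; the short range is deduced from \cite{Wang}. For a given
moment we can let $L$ be a fixed power of $r$, and the result is uniform in
$\theta$. Define
\[
q=q(\theta,x)=\min_{b\ge1}\big(b+x\|b\theta\|\big).
\]

\begin{theorem}\label{thm:moments}
For each integer $s\ge1$ there are $c,C>0$ with the following property. If
$1\le x\le r$, $L\le r^c$ and $q\ge(\log 2L)^C$, then for all integers
$u,v\ge0$ with $u+v\le s$,
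\[
\E_\chi^*\,Z^u\overline Z^{\,v}=u!\,\mathbf 1_{u=v}+O_s\big(\min(L,q)^{-c}\big).
\]
\end{theorem}

The primes excluded in \cite{BKS} are those for which $\lfloor r\theta\rfloor$
is a root modulo $r$ of a small integer polynomial. By
Theorem~\ref{thm:main}, such coincidences do not affect the limit when
$x=o(r)$. When $x\asymp r$, their effect is as follows.

\begin{theorem}\label{thm:critical}
Let $\theta$ be irrational and let $x/r\to\beta\in(0,\infty)$. Every sequence of
primes $r\to\infty$ has a subsequence along which
\[
Z\xrightarrow{d}\frac U{\sqrt\beta}\sum_{h\in\Z}X(\alpha+h)
\int_0^\beta e\big((h+\varphi_0)t\big)\,dt
\]
for some $|\varphi_0|\le1/2$ and $\alpha\in\mathbb C\setminus\Q$. Here $X$ is a
Haar-random character of the discrete group $\Q(\alpha)^\times$, the variable $U$
is uniform on the unit circle and independent of $X$, and the series converges
in $L^2$.
\end{theorem}

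For transcendental $\alpha$ the $X(\alpha+h)$ are independent, and this is the
law found in \cite{BKS}.

Let us outline the proofs. As in \cite{WX,BKS}, a Fourier expansion turns a long
mixed sum into a weighted character sum over an interval of length about $r/x$,
centred at an integer $k\approx-r\theta$. Its moments count solutions of
\begin{equation}\label{eq:cong}
\prod_{i=1}^u(k+h_i)\equiv\prod_{j=1}^v(k+h'_j)\not\equiv0\pmod r,
\qquad |h_i|,|h_j'|\le H.
\end{equation}
If $H$ is at most a small power of $r$, all these congruences lift to equations
in which $k$ is replaced by one algebraic number. We have little control over
that number, so we show that the equations have few nontrivial solutions,
uniformly in it. The only obstruction is that $k$ may be congruent to a fraction
of very small height. We measure this by
\[
Q(k,H)=\min\big\{b+|a|/H:\ a,b\in\Z,\ b\ge1,\ bk\equiv a \bmod r\big\}.
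\]
The count gives a necessary and sufficient condition for arbitrary intervals.

\begin{theorem}\label{thm:intervals}
Let $k=k(r)\in\Z$, and let $H\to\infty$ with $H=r^{o(1)}$. Suppose that
\begin{equation}\label{eq:Qlarge}
\frac{\log Q(k,H)}{\log\log H}\to\infty .
\end{equation}
Then for any coefficients $|a_h|\le1$ with
$\sigma^2:=\sum_{|h|\le H}|a_h|^2\gg H$, all mixed moments of
$\sigma^{-1}\sum_{|h|\le H}a_h\chi(k+h)$ tend to those of $\CN$. If
\eqref{eq:Qlarge} fails, then for $a_h=1$ some moment is unbounded.
\end{theorem}

\begin{remark}
We do not answer the question of Wang and Xu in full. The case $x=r^\rho$ with
$0<\rho<1$ fixed remains open. Theorem~\ref{thm:moments} shows only that the
limit laws there approach $\CN$ as $\rho\to0$ or $\rho\to1$. We expect the
criterion $x=o(r)$ to be correct throughout.
\end{remark}

The congruence \eqref{eq:cong} was studied by Bourgain, Garaev, Konyagin and
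Shparlinski \cite{BGKS1,BGKS2}, and the lifting by resultants is their idea.
Paucity of solutions for an irrational algebraic shift goes back to
\cite{BGKS2} and to Heap, Sahay and Wooley \cite{HSW}, and we use the
divisibility argument from that work. What is needed here is an estimate valid
for every $k$ and $r$ which loses only logarithms in the rational case. For a
different problem, in which the interval is random and $\chi$ is fixed, Harper
\cite{Moving} proved a central limit theorem for most $\chi$ in the analogous
range of lengths.

\section{Short sum case}\label{sec:short}

We first prove Theorem~\ref{thm:moments} when $x\le\sqrt r$, so that $L=x$.
Choose $c<1/(2s)$. By orthogonality, the moments of $Z$ of order at most $s$
equal those of
\[
Z_f=x^{-1/2}\sum_{n\le x}f(n)e(n\theta),
\]
where $f$ is a Steinhaus random multiplicative function. Deleting $\chi_0$
changes them by $O(x^{s/2}/r)$.

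If $u\ne v$, the divisor bound shows that $n_1\cdots n_u=m_1\cdots m_v$ has
$O(x^{\min(u,v)+\varepsilon})$ solutions, so the moment is
$O(x^{-1/2+\varepsilon})$. The cases $u=v\le1$ are immediate.

For $u=v\ge2$ we use the linear case of the main theorem of \cite{Wang}. It
states that there are $c_0,B>0$, depending on $u$, such that for large $x$ and
$x^{-c_0}<\delta<1/8$, either
\[
\E|Z_f|^{2u}=u!+O_u\big(\delta(\log x)^B\big),
\]
or there is an integer $1\le b\ll\delta^{-B}$ with $x\|b\theta\|\ll\delta^{-B}$.

We may assume that $q$ is large, since otherwise $x$ is bounded. Dirichlet's
theorem gives $q\ll\sqrt x$. Hence $\delta=q^{-2c}$ is admissible for small $c$,
and the second alternative contradicts the definition of $q$. The first
alternative gives the error term $O(q^{-c})$, provided that $C\ge B/c$.

\section{Reduction to a counting problem}\label{sec:reduction}

In this section $x$ is arbitrary. Put $M=r/x$, and choose $k\in\Z$ so that
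$\varphi=k+r\theta$ satisfies $|\varphi|\le1/2$. If $bk\equiv a\bmod r$ with
$b\ge1$, then $b\theta\equiv(b\varphi-a)/r\bmod1$, so
\begin{equation}\label{eq:rational}
\|b\theta\|\le\frac{b+|a|}r .
\end{equation}
In particular,
\begin{equation}\label{eq:qQ}
q(\theta,x)\le2Q(k,M)\qquad(x\le r).
\end{equation}

Let $G(\chi)$ be the Gauss sum. For $\chi\ne\chi_0$ we have
$\chi(n)=G(\overline\chi)^{-1}\sum_{m\bmod r}\overline\chi(m)e(mn/r)$. Writing
$m=k+h$, we obtain
\begin{equation}\label{eq:dual}
Z(\chi)=\epsilon(\chi)T(\chi),\qquad
T(\chi)=\sum_{|h|<r/2}c_h\,\overline\chi(k+h),
\end{equation}
where $\epsilon(\chi)=\sqrt r/G(\overline\chi)$ has modulus $1$ and
\[
c_h=\frac1{\sqrt{rx}}\sum_{n\le x}e\Big(\frac{n(h+\varphi)}r\Big).
\]
Summing the geometric series and using Parseval's identity gives
\begin{equation}\label{eq:coeff}
|c_h|\le\min\Big(M^{-1/2},\frac{M^{1/2}}{|h|}\Big),\qquad
\sum_{|h|<r/2}|c_h|^2=1\quad\text{if }x\le r.
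\end{equation}

\begin{lemma}[Gauss sums]\label{lem:gauss}
If $j$ is a nonzero integer and $r\nmid m$, then
$\E^*_\chi\,\epsilon(\chi)^j\chi(m)\ll_jr^{-1/2}$.
\end{lemma}

\begin{proof}
By conjugation we may take $j=-l<0$. Orthogonality gives
\[
\E_\chi\,G(\overline\chi)^l\chi(m)
=\sum_{y_1\cdots y_l\equiv m \bmod r}e\Big(\frac{y_1+\dots+y_l}r\Big).
\]
By Deligne's bound \cite{Deligne}, this hyper-Kloosterman sum has modulus at
most $l\,r^{(l-1)/2}$. The principal character contributes $O(1/r)$. Now divide
by $r^{l/2}$.
\end{proof}

Call a solution of \eqref{eq:cong} \emph{trivial} if $u=v$ and the $h'_j$ are a
permutation of the $h_i$. Let $N_{u,v}$ be the number of nontrivial solutions.
The next section proves the following bound.

\begin{proposition}[Point counting]\label{prop:count}
For each $s\ge1$ there is $C_0\ge1$ such that, for all $k\in\Z$,
$1\le H\le r^{1/(3s^2)}$ and $0\le u,v\le s$,
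\[
N_{u,v}\ll_sH^{(u+v)/2}\eta(H),\qquad
\eta(H):=H^{-1/9}+\frac{(\log2H)^{C_0}}{Q(k,H)^{1/2}} .
\]
\end{proposition}

We apply it in the following form. Suppose that $|a_h|\le AH^{-1/2}$, and put
$R(\chi)=\sum_{|h|\le H}a_h\chi(k+h)$. Then, in the ranges of the proposition,
\begin{equation}\label{eq:weighted}
\E_\chi\,R^u\overline R^{\,v}
=u!\,\mathbf 1_{u=v}\Big(\sum_{\substack{|h|\le H\\ r\nmid k+h}}|a_h|^2\Big)^u
+O_s\big(A^{u+v}\eta(H)\big).
\end{equation}
Indeed, by orthogonality the left side is a sum over the solutions of
\eqref{eq:cong}. The trivial solutions give the main term, up to an error
$O(A^{2u}/H)$ from repeated variables. The same formula holds with
$\overline\chi$ in place of $\chi$.

\section{Point counting}\label{sec:count}

Implied constants may now depend on $s$. In proving
Proposition~\ref{prop:count} we may assume that $H$, and hence $r$, is large. To
each nontrivial solution with $u,v\le s$ we attach the nonzero polynomial
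\begin{equation}\label{eq:P}
P(z)=\prod_{i=1}^u(z+h_i)-\prod_{j=1}^v(z+h'_j).
\end{equation}
We may assume that there is at least one such solution.

\begin{lemma}[Lifting]\label{lem:lift}
There is a primitive irreducible $g\in\Z[z]$, of degree $1\le d\le s$ and with
coefficients $O(H^s)$, such that $g(k)\equiv0\bmod r$ and $g$ divides every
polynomial \eqref{eq:P} in $\Z[z]$.
\end{lemma}

\begin{proof}
Each $P$ has degree at most $s$ and coefficients $O(H^s)$, and $r\mid P(k)$. Its
content is less than $r$, so some primitive irreducible factor $g_P$ satisfies
$r\mid g_P(k)$. The coefficients of $g_P$ are $O(H^s)$, by the multiplicativity
of the Mahler measure.

The resultant of two such factors is $O(H^{2s^2})=O(r^{2/3})$. It is divisible
by $r$, since they share a root modulo $r$. It therefore vanishes, and the two
factors agree up to sign.
\end{proof}

Put $F(h)=|g(-h)|$ and $\mathcal H=\{h\in\Z:|h|\le H,\ F(h)\ne0\}$. If $F(h)=0$,
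then $g=\pm(z+h)$ and $r\mid k+h$. Thus all variables in \eqref{eq:cong} lie in
$\mathcal H$.

Let $g_0$ be the leading coefficient of $g$. The two products in \eqref{eq:P}
agree at each root of $g$. Multiplying over the roots gives
\begin{equation}\label{eq:norm}
\prod_{i=1}^uF(h_i)=|g_0|^{u-v}\prod_{j=1}^vF(h'_j).
\end{equation}
Note also that $F(h)\le H^{O(1)}$, and that $F$ takes each value at most $2d$
times.

List $\mathcal H$ as $h^{(1)},h^{(2)},\dots$ in nondecreasing order of $F$, and
let $\mathcal S=\{h^{(j)}:j\le H^{1/2}\}$. Write $Q=Q(k,H)$, and let $\tau$ be
the divisor function.

\begin{lemma}[Divisor sums]\label{lem:divisor}
Fix an integer $m\ge1$ and $\varepsilon>0$. Then
\[
\sum_{h\in\mathcal H}\tau(F(h))^m\ll H\Lambda,\qquad
\sum_{h\in\mathcal H\setminus\mathcal S}\frac{\tau(F(h))^m}{F(h)}\ll\frac\Lambda B,
\]
where either $(\Lambda,B)=(H^\varepsilon,H^{1/4})$ or
$(\Lambda,B)=((\log 2H)^{2^m},Q)$.
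\end{lemma}

\begin{proof}
Suppose that $d\ge2$. An integer $h$ with $F(h)\le Y$ is within $Y^{1/d}$ of a
root of $g(-z)$. Hence $F(h^{(j)})\gg j^2$.

Suppose that $d=1$. Then $g=\pm(bz-a)$ with $b\ge1$ and $(a,b)=1$, so
$F(h)=|bh+a|$ and $Q':=b+|a|/H\ge Q$. We claim that
\[
\#\{h\in\mathcal H:F(h)\le Y\}\le1+8Y/Q'.
\]
This is clear if $b\ge Q'/4$. Otherwise $|a|\ge3Q'H/4$, so $F\ge Q'H/2$
throughout $\mathcal H$, and the claim follows from $|\mathcal H|\le3H$.
Consequently $F(h^{(j)})\gg jQ'$ for $j\ge2$.

If $d\ge2$, or if $d=1$ and $Q'>H^{1/4}$, we have shown that
$F(h^{(j)})\gg jH^{1/4}$ for $j>H^{1/2}$. The divisor bound then gives the first
alternative.

It remains to treat $d=1$ and $Q'\le H^{1/4}$. Shiu's theorem \cite{Shiu}
implies that
\[
\sum_{\substack{X-Y<n\le X\\ n\equiv a\bmod b}}\tau(n)^m
\ll_m\frac Yb(\log2X)^{2^m-1}
\]
uniformly for $(a,b)=1$, $b\le Y^{1/2}$ and $X^{1/3}\le Y\le X$. Let
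$H^{1/2}\le J\le3H$. The $h^{(j)}$ with $j\le2J$ lie in an interval of length
$O(J)$. So the values $F(h^{(j)})$ lie in the classes $\pm a\bmod b$, in an
interval of length $O(bJ)$, and they are $O(H^{5/4})$. Therefore
\[
\sum_{j\le2J}\tau\big(F(h^{(j)})\big)^m\ll J(\log2H)^{2^m-1}.
\]
Taking $J=3H$ gives the first bound of the second alternative. The other
follows by summing over dyadic ranges $J<j\le2J$, in which
$F(h^{(j)})\gg JQ$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Suppose first that $u>v$. Once the $h_j'$ are chosen, \eqref{eq:norm} and the
divisor bound leave $O(H^\varepsilon)$ choices for the $h_i$. Thus
$N_{u,v}\ll H^{v+\varepsilon}$, which suffices. The case $u<v$ is symmetric.

Now let $u=v$. Call a solution \emph{reduced} if no $h_i$ equals any $h'_j$, and
let $N^*_w$ count the reduced solutions with $w$ variables on each side.
Cancelling common factors gives
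\[
N_{u,u}\ll\sum_{1\le w\le u}H^{u-w}N_w^*.
\]
It is therefore enough to prove $N_w^*\ll H^w\eta(H)$.

By \eqref{eq:norm}, the solutions with every $h'_j\in\mathcal S$ number
$O(H^{w/2+\varepsilon})$, which is acceptable. Let
$\mathcal B\subset\mathcal H^w$ be the set of tuples $(h_1,\dots,h_w)$ that occur
in a reduced solution with some $h'=h'_j\notin\mathcal S$. Evaluating $g\mid P$
at $z=-h'$, we find that
\[
F(h')\ \Big|\ \prod_{i=1}^w(h_i-h')\ne0 .
\]
Hence $F(h')=d_1\cdots d_w$ with $d_i\mid h_i-h'$. Since $h_i-h'$ is a nonzero
multiple of $d_i$ in $[-2H,2H]$, it takes at most $4H/d_i$ values.
Lemma~\ref{lem:divisor}, with $m=2w$, gives
\[
|\mathcal B|\le(4H)^w\sum_{h'\in\mathcal H\setminus\mathcal S}
\frac{\tau(F(h'))^w}{F(h')}\ll\frac{H^w\Lambda}B .
\]
By \eqref{eq:norm}, each tuple in $\mathcal B$ occurs in
$O(\prod_i\tau(F(h_i))^w)$ solutions. By Cauchy--Schwarz, the number of these
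solutions is
\[
\ll|\mathcal B|^{1/2}\Big(\sum_{h\in\mathcal H}\tau(F(h))^{2w}\Big)^{w/2}
\ll H^w\Lambda^{(w+1)/2}B^{-1/2}.
\]
In both alternatives of Lemma~\ref{lem:divisor} this is $O(H^w\eta(H))$, if
$\varepsilon$ is small and $C_0$ is large.
\end{proof}

We can now prove the Gaussian statements.

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
By Section~\ref{sec:short} we may assume that $x>\sqrt r$, so $L=M$. Take
$c\le1/(6s^3)$ and $C\ge4C_0$. Put
\[
W=\min(M,q),\qquad K=W^{1/(18(s+1))},\qquad H_1=r^{1/(3s^2)}.
\]
Then $K\le M$ and $M^{2s}\le H_1$. For $H=\lambda M$ with $\lambda\ge1$,
\eqref{eq:qQ} gives $Q(k,H)\ge Q(k,M)/\lambda\ge q/(2\lambda)$. Also
$(\log2H)^{C_0}\ll\lambda^{1/6}q^{1/4}$. Therefore
\begin{equation}\label{eq:eta}
\eta(\lambda M)\ll\lambda^{2/3}W^{-1/9}.
\end{equation}

Split the sum in \eqref{eq:dual} as $T=T_0+T_1+T_2$, according to the ranges
$|h|\le KM$, $KM<|h|\le H_1$ and $|h|>H_1$. All norms below refer to $\E_\chi$.

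By \eqref{eq:coeff} and orthogonality, $\|T_2\|_\infty\ll M^{1/2}\log r$ and
$\|T_2\|_2^2\ll M/H_1$. Thus
\[
\|T_2\|_{2s}\ll(M^s/H_1)^{1/(2s)}\log r\le H_1^{-1/(4s)}\log r\ll K^{-1/6}.
\]

Cover the range of $T_1$ by the blocks $H/2<|h|\le H$ with
$H=H_1/2^j=\lambda M$ and $\lambda>K$. On such a block \eqref{eq:weighted}
applies with $A=2\lambda^{-1/2}$. By \eqref{eq:eta}, the $2s$-th moment of the
block is $O(\lambda^{-s+2/3})$, so its $L^{2s}$ norm is $O(\lambda^{-1/6})$.
Summing over the blocks gives $\|T_1\|_{2s}\ll K^{-1/6}$.

For $T_0$ we use \eqref{eq:weighted} with $H=KM$ and $A=K^{1/2}$. By
\eqref{eq:coeff}, the sum of squares there is $1+O(1/K)$. Hence, for $u\le s$,
\[
\E_\chi|T_0|^{2u}=u!+O\big(K^{-1}+K^{s+2/3}W^{-1/9}\big)=u!+O(K^{-1}).
\]
Moreover $\sum_{|h|\le KM}|c_h|\ll KM^{1/2}\le M$. So deleting $\chi_0$ changes
this moment by $O(M^{2s}/r)$. For $u\ne v$ with $u+v\le s$, expanding and
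applying Lemma~\ref{lem:gauss} gives
\[
\E_\chi^*\,(\epsilon T_0)^u(\overline{\epsilon T_0})^v\ll M^sr^{-1/2}\le r^{-1/3}.
\]

Finally, $\|T_0\|_{2s}\ll1$. By H\"older's inequality, the moments of
$Z=\epsilon T$ of order at most $s$ therefore differ from those of
$\epsilon T_0$ by $O(K^{-1/6})$. The theorem follows on decreasing $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} when $x=o(r)$]
Here $L\to\infty$ and $L=r^{o(1)}$. Fix $A\ge1$. If $q\le(\log x)^A$, then some
$b\le(\log x)^A$ has $\|b\theta\|\le(\log x)^A/x$. For large $x$ this
contradicts \eqref{eq:dioph} with $\varepsilon=1/(2A)$. So
Theorem~\ref{thm:moments} applies for every $s$.

Since $Z(\chi_0)\ll_\theta x^{-1/2}$, all mixed moments of $Z$ tend to those of
$\CN$. This gives convergence in distribution, and by uniform integrability it
gives convergence of $\E_\chi|Z|^p$.
\end{proof}

The first assertion of Theorem~\ref{thm:intervals} follows at once from
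\eqref{eq:weighted}, because \eqref{eq:Qlarge} implies that $\eta(H)\to0$ for
every $s$.

\section{Non-Gaussian cases}

We begin with $x\gg r$, so that $M\ll1$. Let $\theta$ be any fixed irrational.
By \eqref{eq:rational},
\begin{equation}\label{eq:nolinear}
bk\not\equiv a\pmod r\quad\text{for fixed $(a,b)\ne(0,0)$ and all large $r$.}
\end{equation}
Let $T^{(K)}$ be the part of the sum $T$ in \eqref{eq:dual} with $|h|\le K$. By
\eqref{eq:coeff},
\begin{equation}\label{eq:tail}
\E_\chi|T-T^{(K)}|^2\ll\frac1{K+1}\qquad(K\ge0).
\end{equation}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Suppose that $x\gg r$ along a subsequence and that $Z\to\CN$ in distribution.
Then $|T|$ converges in distribution to the modulus of a standard complex
Gaussian. Taking $K=0$ in \eqref{eq:tail} shows that $c_0$ is bounded. We pass
to a subsequence along which $c_h\to\gamma_h$ for every $h$, and put
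$\sigma^2=\sum_h|\gamma_h|^2$.

When $u=v=2$, the polynomial \eqref{eq:P} has degree at most one. So by
\eqref{eq:nolinear}, for fixed $K$ and large $r$ the congruence \eqref{eq:cong}
with $H=K$ has only trivial solutions. If $K\to\infty$ slowly enough with $r$,
it follows that
\[
\E_\chi|T^{(K)}|^2\to\sigma^2,\qquad
\E_\chi|T^{(K)}|^4\to2\sigma^4-\sum_h|\gamma_h|^4 .
\]
By \eqref{eq:tail}, $|T^{(K)}|$ has the same limit law as $|T|$. The fourth
moments are bounded, so $\sigma^2=1$. Fatou's lemma now gives
$2\le2-\sum_h|\gamma_h|^4<2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Pass to a subsequence along which $\varphi\to\varphi_0$ and, for each
$P\in\Z[z]$, the statement $r\mid P(k)$ is eventually true or eventually false.
The polynomials for which it is eventually true form a prime ideal $I$ with
$I\cap\Z=\{0\}$. Hence $I$ is the kernel of evaluation at some
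$\alpha\in\mathbb C$, and $\alpha\notin\Q$ by \eqref{eq:nolinear}.

Let $j$ and $m_h$ be integers, with only finitely many $m_h$ nonzero. By
Lemma~\ref{lem:gauss} and orthogonality,
\[
\E^*_\chi\,\epsilon(\chi)^j\prod_h\overline\chi(k+h)^{m_h}
\]
tends to $1$ if $j=0$ and $\prod_h(\alpha+h)^{m_h}=1$, and to $0$ otherwise. By
Weyl's criterion, $\epsilon(\chi)$ and the $\overline\chi(k+h)$ converge jointly
in distribution to $U$ and the $X(\alpha+h)$. Also
\[
c_h\to\beta^{-1/2}\int_0^\beta e\big((h+\varphi_0)t\big)\,dt .
\]
The $X(\alpha+h)$ are orthonormal, so the limiting series converges in $L^2$.
The theorem follows from \eqref{eq:dual} and \eqref{eq:tail}.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:intervals}]
If \eqref{eq:Qlarge} fails, then $Q=Q(k,H)\le(\log H)^A$ along a subsequence,
for some fixed $A$. Let $(a,b)$ attain the minimum defining $Q$, and put
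$n_h=a+bh$ for $|h|\le H$. Then $n_h\equiv b(k+h)\bmod r$, and both $b$ and
$|n_h|$ are at most $QH<r$. So $\E_\chi|\sum_{|h|\le H}\chi(k+h)|^{2s}$ is at
least the number of solutions of
\[
n_{h_1}\cdots n_{h_s}=n_{h'_1}\cdots n_{h'_s}\ne0 .
\]

Let $\mathcal P$ be the set of primes in $((\log H)^{A+1},H^{1/4}]$. None of
them divides $b$, and $\sum_{p\in\mathcal P}1/p\sim\log\log H$. By Tur\'an's
variance argument, all but $o(H)$ of the $n_h$ have at least
$\frac12\log\log H$ prime factors in $\mathcal P$. The number of pairs
$(n_h,n_{h'})$ with a common factor in $\mathcal P$ is
$\ll H^2\sum_{p\in\mathcal P}p^{-2}=o(H^2)$. Thus $\gg H^s$ tuples
$(h_1,\dots,h_s)$ give a product $n$ with
\[
0<|n|\le(QH)^s,\qquad\omega(n)\ge\tfrac s2\log\log H .
\]

Since $\sum_{n\le N}s^{\omega(n)}\ll_sN(\log N)^{s-1}$, the number of such
integers $n$ is
\[
\ll_sH^s(\log H)^{(A+1)s-(s/2)\log s}.
\]
This is $o(H^s)$ once $\log s>2A+2$. By Cauchy--Schwarz, for such $s$ we have
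\[
H^{-s}\,\E_\chi\Big|\sum_{|h|\le H}\chi(k+h)\Big|^{2s}\to\infty
\]
along the subsequence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKS} J.~W. Bober, O. Klurman and B. Shala,
\emph{Distribution of mixed character sums and extremal problems for Littlewood
polynomials}, arXiv:2510.06161.

\bibitem{BGKS1} J. Bourgain, M.~Z. Garaev, S.~V. Konyagin and I.~E. Shparlinski,
\emph{On congruences with products of variables from short intervals and
applications}, arXiv:1203.0017.

\bibitem{BGKS2} J. Bourgain, M.~Z. Garaev, S.~V. Konyagin and I.~E. Shparlinski,
\emph{Multiplicative congruences with variables from short intervals},
arXiv:1210.6429.

\bibitem{Deligne} P. Deligne,
\emph{Cohomologie \'etale} (SGA $4\frac12$), Lecture Notes in Math. 569,
Springer, 1977.

\bibitem{Moving} A.~J. Harper,
\emph{A note on character sums over short moving intervals}, arXiv:2203.09448.

\bibitem{Harper} A.~J. Harper,
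\emph{The typical size of character and zeta sums is $o(\sqrt x)$},
arXiv:2301.04390.

\bibitem{HSW} W. Heap, A. Sahay and T.~D. Wooley,
\emph{A paucity problem associated with a shifted integer analogue of the
divisor function}, arXiv:2108.00287.

\bibitem{Shiu} P. Shiu,
\emph{A Brun--Titchmarsh theorem for multiplicative functions},
J. Reine Angew. Math. 313 (1980), 161--170.

\bibitem{SX} K. Soundararajan and M.~W. Xu,
\emph{Central limit theorems for random multiplicative functions},
J. Anal. Math. 151 (2023), 343--374.

\bibitem{WX} V.~Y. Wang and M.~W. Xu,
\emph{Average sizes of mixed character sums}, arXiv:2411.14181.

\bibitem{Wang} X. Wang,
\emph{Moments of random multiplicative functions with polynomial coefficients},
arXiv:2609.35187.

\end{thebibliography}
\end{document}
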